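\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\hypersetup{colorlinks,citecolor=blue}

\newcommand{\SL}{\operatorname{SL}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\wto}{\rightharpoonup}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}

\begin{document}

\title[Equicontinuous actions: a short proof]
{A short proof of the Bader--Gelander theorem on equicontinuous actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bader and Gelander proved that an equicontinuous action of a quasi-semisimple
group is universally closed, even with a weaker compatible topology on the
target, unless some non-compact normal subgroup fixes a point. We give a short
proof of their theorem, starting from the definitions. A finite colouring of
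the stabilizer replaces their zig-zag construction, and a form of Mautner's
lemma with moving base points replaces their lemmas on limits.
\end{abstract}
\maketitle

\section{Historical background and introduction}

The subject of this note grew out of one inequality. If a group acts by
isometries on a metric space $(X,d)$, then for all group elements $a,u$ and all
$p\in X$,
\begin{equation}\label{eq:mautner}
\begin{split}
 d(up,p)&\le d(up,uap)+d(uap,ap)+d(ap,p)\\
        &=2\,d(ap,p)+d(a^{-1}uap,p).
\end{split}
\end{equation}
Thus, in a continuous action, a point almost fixed by $a$ is almost fixed by
everything that $a$ conjugates close to the identity. This is the Mautner
phenomenon, which goes back to Segal and von Neumann \cite{SvN} and to Mautner
\cite{Mautner}. Howe and Moore \cite{HM} used it to prove the decay of matrix
coefficients of unitary representations of simple groups, a result also
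obtained by Zimmer \cite{Zimmer} for Lie groups. Veech \cite{Veech} extended
the decay to reflexive Banach spaces.

Bader and Gelander \cite[Theorem~4.1]{BG} found a statement with no linear
structure in it which implies these results, as well as Omori's theorem
\cite{Omori} on closed images of semisimple Lie groups. It concerns a space
with a uniform structure and a weaker topology, the model being a Banach space
with its norm and its weak topology. We recall it as Theorem~\ref{thm:main}.

For unitary representations there are other concise treatments. Ciobotaru
\cite{Ciobotaru} and Pinochet Lobos \cite{PL} use the normality of weak limits
of commuting unitary operators, and Caprace and Thom \cite{CT} use Hecke
operators for groups acting on buildings. These arguments need a Hilbert space.
Related work outside that setting includes Cornulier's on length functions
\cite{Cornulier} and Carter and Willis's on closed images \cite{CW}. For the
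full theorem, the only earlier proof we know is the original one.

Our purpose is to give a simpler proof. The main issue is the compactness of
stabilizers. In \cite{BG} it is settled by extracting limit points from a
divergent net and building a second net which zig-zags between them. We use the
pigeonhole principle instead. The idea can be seen in the toy case chosen in
\cite[Theorem~1.5]{BG}, which is not needed later.

\begin{thm}[toy case]
In a continuous isometric action of $G=\SL_2(\mathbb R)$ without a global fixed
point, the stabilizer $G_y$ of every point $y$ is compact.
\end{thm}

\begin{proof}
Put $a_t=\operatorname{diag}(e^t,e^{-t})$ and $P=\SO(2)y$. There are
$\epsilon,R>0$ such that $d(a_tp,p)\ge2\epsilon$ whenever $p\in P$ and $|t|>R$.
Otherwise we would have
$d(a_{t_k}p_k,p_k)=d(a_{-t_k}p_k,p_k)\to0$ for some $t_k\to\infty$ and
$p_k\to p$. By \eqref{eq:mautner} the upper and lower unipotent matrices would
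fix $p$, and they generate $G$.

Cut $P$ into finitely many cells of diameter less than $\epsilon$. If $a_s$ and
$a_t$ each take a point of the $i$th cell into the $j$th cell, then $a_{t-s}$
moves a point of $P$ by less than $2\epsilon$, so $|t-s|\le R$. Hence
$\{t: a_tP\cap P\neq\emptyset\}$ is bounded. Every element of the closed group
$G_y$ lies in $\SO(2)a_t\SO(2)$ for some $t$ in this set.
\end{proof}

The general proof differs from that of \cite{BG} in the same two ways:
\begin{itemize}
\item the base point in Mautner's lemma is allowed to move;
\item the stabilizer is split into finitely many relatively compact pieces.
\end{itemize}
The axioms, the normality argument of Lemma~\ref{lem:normal}, and the
observation that a weak limit along a divergent net has a non-compact
stabilizer are all taken from \cite{BG}. We prove everything that we use.

\subsection{Plan of the paper}
In \S\ref{sec:prelim} we fix terminology and prove Mautner's lemma.
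Quasi-semisimple groups are recalled in \S\ref{sec:qss}, and the theorem is
proved in \S\ref{sec:main}. In \S\ref{sec:discussion} we compare the two proofs
and comment on a separation assumption which is tacit in \cite{BG}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Topological conventions}
Locally compact groups are Hausdorff, and continuous actions are jointly
continuous. A net \emph{tends to infinity} if it eventually leaves each compact
set. A net which does not tend to infinity therefore has a convergent subnet.
A continuous map $\pi$ is \emph{universally closed} if
$\pi\times\mathrm{id}_Z$ is a closed map for each topological space $Z$, and
\emph{proper} if preimages of compact sets are compact.

\subsection{Uniform spaces with a second topology}
Let $(X,S)$ be a uniform space and $T_S$ its topology. For an entourage
$E\in S$ we write $p\sim_E q$ when $(p,q)\in E$. A group action on $X$ is
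\emph{equicontinuous} if the invariant entourages form a base of $S$.
A topology $T$ on $X$ is \emph{$S$-compatible} if, whenever $y\in V\in T$, one
can find $V'\in T$ containing $y$ and $E\in S$ such that
\begin{equation}\label{eq:compatible}
 p\sim_E q\ \text{ and }\ q\in V'\quad\Longrightarrow\quad p\in V.
\end{equation}
Taking $q=y$ shows that $T\subset T_S$. For nets in $X$, the arrow $\to$ denotes
convergence in $T_S$, and $\wto$ denotes convergence in $T$.

\begin{lem}[Mautner's lemma with moving base points]\label{lem:mautner}
Let $T$ be Hausdorff and $S$-compatible. Let a topological group $G$ act on $X$
equicontinuously, and continuously for both $T_S$ and $T$. Let $(a_\alpha)$ be
a net in $G$, and suppose that $x_\alpha\to x$ and $a_\alpha x_\alpha\wto y$.
Then every $u\in G$ with $a_\alpha^{-1}ua_\alpha\to e$ fixes $y$.
\end{lem}

\begin{proof}
Given $y\in V\in T$, take $V'$ and an invariant $E$ as in
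\eqref{eq:compatible}. The nets $a_\alpha^{-1}ua_\alpha x_\alpha$ and
$x_\alpha$ both tend to $x$ in $T_S$, so they are eventually $E$-close. By
invariance, eventually $ua_\alpha x_\alpha\sim_E a_\alpha x_\alpha\in V'$, and
so $ua_\alpha x_\alpha\in V$. Thus $ua_\alpha x_\alpha\wto y$. Since also
$ua_\alpha x_\alpha\wto uy$, we get $uy=y$.
\end{proof}

\section{Quasi-semisimple groups}\label{sec:qss}

To a net $(a_\alpha)$ in a topological group $G$ one attaches
\[
 U_+=\{u\in G: a_\alpha^{-1}ua_\alpha\to e\},\qquad
 U_-=\{u\in G: a_\alpha ua_\alpha^{-1}\to e\},
\]
and the set $U_0$ of those $g\in G$ for which each subnet of
$(a_\alpha^{-1}ga_\alpha)$, and each subnet of $(a_\alpha ga_\alpha^{-1})$, has
a convergent subnet.

\begin{defn}[{\cite[Definition~3.2]{BG}}]\label{def:qss}
A locally compact group $G$ is \emph{quasi-semisimple} if it has a closed
subgroup $A$ and a compact subset $C$ with the following two properties.
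\begin{itemize}
\item[(Q1)] $G=CAC$.
\item[(Q2)] Each net in $A$ tending to infinity has a subnet for which $U_+$ is
not relatively compact and $U_+\cup U_-\cup U_0$ generates a dense subgroup of
$G$.
\end{itemize}
\end{defn}

Semisimple groups over local fields are the main examples. The group $A$ is not
assumed to be abelian, and $C$ is not assumed to be a group.

\begin{lem}\label{lem:normal}
For a subnet as in \textup{(Q2)}, the closed subgroup $N$ generated by
$U_+\cup U_-$ is non-compact and normal in $G$.
\end{lem}

\begin{proof}
It is non-compact because it contains $U_+$. Let $g\in U_0$ and $u\in U_+$, and
put $g_\alpha=a_\alpha^{-1}ga_\alpha$. The net
\[
 a_\alpha^{-1}(gug^{-1})a_\alpha=g_\alpha(a_\alpha^{-1}ua_\alpha)g_\alpha^{-1}
\]
tends to $e$ along any subnet on which $g_\alpha$ converges. Every subnet has
such a subnet, so $gug^{-1}\in U_+$. The same argument applies to $U_-$. As
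$U_0=U_0^{-1}$, the normalizer of $N$ contains $U_0$. It is a closed subgroup
which also contains $U_+$ and $U_-$, so it is $G$.
\end{proof}

\section{The main theorem}\label{sec:main}

\begin{thm}[{Bader--Gelander \cite[Theorem~4.1]{BG}}]\label{thm:main}
Let $(X,S)$ be a uniform space and $T$ a Hausdorff $S$-compatible topology on
it. Let a quasi-semisimple group $G$ act on $X$ equicontinuously, and
continuously for both $T_S$ and $T$. If no point of $X$ is fixed by a
non-compact normal subgroup of $G$, then
\[
 \phi:G\times(X,T_S)\to(X,T_S)\times(X,T),\qquad \phi(g,x)=(x,gx),
\]
is universally closed and proper.
\end{thm}

The Hausdorff assumption is used without being stated in \cite{BG}, and the
theorem is false without it; see Example~\ref{ex:hausdorff}.

\begin{proof}
Take $A$ and $C$ as in Definition~\ref{def:qss}. Stabilizers are closed, since
$T$ is Hausdorff.

\medskip\noindent
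\emph{Step 1: For each $y\in X$ there are $E\in S$ and a compact $K\subset G$
such that}
\[
 a\in A,\quad p\in Cy,\quad ap\sim_E p\qquad\Longrightarrow\qquad a\in K.
\]

If not, choose for each pair $\alpha=(E,K)$ elements $a_\alpha\in A\setminus K$
and $p_\alpha\in Cy$ with $a_\alpha p_\alpha\sim_E p_\alpha$. Direct the pairs
by shrinking $E$ and enlarging $K$, so that $a_\alpha\to\infty$. As $Cy$ is
$T_S$-compact, we may pass to a subnet with $p_\alpha\to p$, and then
$a_\alpha p_\alpha\to p$ too. Pass to a further subnet as in (Q2).
Lemma~\ref{lem:mautner}, applied to $a_\alpha$ and the points $p_\alpha$, shows
that $U_+$ fixes $p$. Applied to $a_\alpha^{-1}$ and the points
$a_\alpha p_\alpha$, it shows that $U_-$ fixes $p$. By Lemma~\ref{lem:normal}, a
non-compact normal subgroup fixes $p$, contrary to the hypothesis.

\medskip\noindent
\emph{Step 2: For each $y\in X$ the stabilizer $G_y$ is compact.}

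\medskip
Take $E$ and $K$ from Step 1, and an invariant $D\in S$ with
$D\circ D\subset E$. Partition the $T_S$-compact set $Cy\cup C^{-1}y$ into
finitely many cells, any two points of a cell being $D$-close. For each
$h\in G_y$ fix a decomposition $h=cac'$ as in (Q1), and colour $h$ by the
ordered pair of cells containing $c^{-1}y$ and $c'y$. If $h=cac'$ and
$h_0=c_0a_0c_0'$ have the same colour, then
\begin{equation}\label{eq:colour}
 a\,c'y=c^{-1}y\ \sim_D\ c_0^{-1}y=a_0\,c_0'y\ \sim_D\ a_0\,c'y.
\end{equation}
Applying $a_0^{-1}$ gives $(a_0^{-1}a)\,c'y\sim_E c'y$, so $a_0^{-1}a\in K$.
The colour class of $h_0$ therefore lies in the compact set $Ca_0KC$. There are
finitely many colours, so $G_y$ is compact.

\medskip\noindent
\emph{Step 3: If $x_\alpha\to x$ and $g_\alpha x_\alpha\wto y$, then a subnet of
$(g_\alpha)$ converges to some $g\in G$ with $gx=y$.}

\medskip
Write $g_\alpha=c_\alpha a_\alpha c_\alpha'$ as in (Q1), and pass to a subnet
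with $c_\alpha\to c$ and $c'_\alpha\to c'$. Then
\[
 c'_\alpha x_\alpha\to c'x\qquad\text{and}\qquad
 a_\alpha(c'_\alpha x_\alpha)=c_\alpha^{-1}g_\alpha x_\alpha\wto c^{-1}y.
\]
By Lemma~\ref{lem:mautner}, the set $U_+$ of any subnet of $(a_\alpha)$ lies in
the stabilizer of $c^{-1}y$, which is compact by Step 2. By (Q2), $(a_\alpha)$
cannot tend to infinity. So it has a convergent subnet, along which $g_\alpha$
converges to some $g$. Along this subnet $g_\alpha x_\alpha\to gx$, and hence
$gx=y$.

\medskip
The theorem follows. The map $\phi$ is continuous because $T\subset T_S$. Let
$F\subset G\times(X,T_S)\times Z$ be closed, and suppose that the images under
$\phi\times\mathrm{id}_Z$ of a net $(g_\alpha,x_\alpha,z_\alpha)$ in $F$
converge to $(x,y,z)$. By Step 3 a subnet converges to a point $(g,x,z)$ with
$gx=y$. This point lies in $F$ and maps to $(x,y,z)$, so the image of $F$ is
closed. Likewise, if $L$ is compact, any net in $\phi^{-1}(L)$ has a subnet
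whose image converges in $L$, and by Step 3 a further subnet converging in
$\phi^{-1}(L)$. So $\phi$ is proper.
\end{proof}

\section{Further discussion}\label{sec:discussion}

\subsection{Comparison with the original proof}
The proof in \cite{BG} rests on nine auxiliary results: Lemmas 2.1, 2.2, 2.9,
2.10, 2.11 and 3.1, Theorems 2.12 and 2.13, and Proposition 2.15. Ours rests on
Lemmas \ref{lem:mautner} and \ref{lem:normal}, the counterparts of their Lemmas
2.10 and 3.1. Our Step 1 is a version of their Step 4 which is uniform on a
compact set, and our Step 3 uses the idea of their first two steps. The savings
come from three places.

\begin{itemize}
\item Bader and Gelander reduce to the case $T=T_S$, repeat their first step in
that case, and turn the resulting net into a recurrent one by the Zig-Zag
lemma, which in turn needs a lemma on nets majorizing a subnet. Line
\eqref{eq:colour} replaces all of this and involves no limit. What remains of
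the zig-zag is the single quotient $a_0^{-1}a$. Finite coverings of this kind
are familiar from the theory of proper actions \cite{Palais}.

\item Their Mautner lemma has a fixed base point. They therefore need one lemma
to replace a convergent net of points by its limit, and another to deduce
$a_\alpha^{-1}y\to x$ from $a_\alpha x\to y$. With moving base points the
replacement is never made. The inversion is automatic, since it only exchanges
$p_\alpha$ and $a_\alpha p_\alpha$.

\item They pass back and forth between universal closedness, properness and a
condition on nets, using a theorem on the equivalence of such conditions.
Proving compactness of stabilizers first lets us check the definition directly.
\end{itemize}

\subsection{The separation assumption}
The proof of \cite[Lemma~2.10]{BG} uses uniqueness of $T$-limits, as does the
last line of the proof of Lemma~\ref{lem:mautner}. This assumption cannot be
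dropped from Theorem~\ref{thm:main}, even if $T_S$ is Hausdorff and points are
$T$-closed.

\begin{exam}\label{ex:hausdorff}
Let a non-compact quasi-semisimple group $G$ act on $X=G$ by left translations.
The action is free. Let $S$ be generated by the invariant entourages
$E_W=\{(p,q):p^{-1}q\in W\}$, where $W$ is a compact symmetric identity
neighbourhood, so that $T_S$ is the group topology. Let $T$ consist of the
empty set and the complements of compact subsets of $G$.

If $K$ is compact and $y\notin K$, choose $W$ with $y\notin KW$. Then
\eqref{eq:compatible} holds with $V=X\setminus K$, $V'=X\setminus KW$ and
$E=E_W$, so $T$ is $S$-compatible. If $gy\notin K$, choose a compact
neighbourhood $O$ of $g$ with $Oy\cap K=\emptyset$. The action sends the
neighbourhood $O\times(X\setminus O^{-1}K)$ of $(g,y)$ into $X\setminus K$, so
it is $T$-continuous. However, $\{e\}\times(X,T)$ is compact and its preimage
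$G\times\{e\}$ is not. Hence $\phi$ is not proper.
\end{exam}

\end{document}
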